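# Reconstructing quotient singularities from their singularity categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu described the singularity categories of Gorenstein quotient singularities of all dimensions by higher McKay quivers with potential. We prove that these categories are complete invariants. Over an algebraically closed field of characteristic zero, two finite subgroups of $\mathrm{SL}_n$ without fixed vectors are conjugate if and only if their invariant rings have Morita equivalent dg singularity categories. The groups need not be abelian and the singularities need not be isolated. The main step is a reconstruction theorem for graded normal Gorenstein rings of small Gorenstein parameter, which also applies to quotients by semisimple groups.

## 1. Introduction

The singularity category of Buchweitz [Bu] and Orlov [O1] is what remains of the bounded derived category once the perfect complexes are discarded. For Gorenstein quotient singularities, it has been described in increasing generality. Amiot–Iyama–Reiten [AIR] treated cyclic quotients. In dimension $3$, de Thanhoffer de Völcsey–Van den Bergh [TV] and Kalck–Yang [KY] used McKay quivers with potential. Liu [Li] extended this to all dimensions: up to direct summands, one obtains the small cluster category of a higher McKay quiver with potential from which the trivial vertex has been deleted.

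It is natural to ask whether the singularity can be recovered from this category. In general it cannot, as Knörrer periodicity [Kn] shows. Kalck [K1] even found an equivalence between the non-Gorenstein quotient singularities $\frac12(1,1,1)$ and $\frac14(1,1)$. On the positive side, Hua–Keller [HK] recover an isolated hypersurface singularity of given dimension from its dg singularity category, using the Mather–Yau theorem. Kalck [K2] completed the classification of these categories. For other rings, the results known to us recover less, such as the singular locus [Ma]. For abelian quotient singularities, Chen–Zeng [CZ] recover the reduced singular locus from the triangulated category.

We show that the dg singularity category distinguishes Gorenstein quotient singularities in every dimension. In place of the Mather–Yau theorem, we make a given equivalence linear over more and more coordinate functions. As soon as these functions become algebraically dependent, the equivalence produces the graph of an isomorphism.

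Here is the plan of the article. In Section 3, we use Koszul duality to represent equivalences by complexes, which we call kernels. In Proposition 4.1, we show that an arbitrary equivalence can be replaced by a graded one; the model is Rouquier's transfer of gradings for finite-dimensional algebras [Ro]. In Section 4.2, we express linearity by higher homotopies in the sense of Shamash [Sh] and Eisenbud [Ei]. Lemma 4.7 adds one function at a time, and Proposition 4.5 produces the isomorphism. This gives the first theorem, in which $a(R)$ is the Gorenstein parameter and $w(R)$ is the smallest degree of a generator.

**Theorem A** (see Theorem 4.9 for details). *Let $R$ and $S$ be positively graded normal Gorenstein domains of dimension $d$ with $a(R)<(d-2)w(R)$ and $a(S)<(d-2)w(S)$. If the dg singularity categories of their completions are Morita equivalent, then $R$ and $S$ are isomorphic.*

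The equivalence is not assumed to respect the gradings. The inequality holds for quotient singularities of dimension at least $5$ without a smooth factor, and for quotients of large representations of semisimple groups (Examples 4.11). It can fail in dimensions $3$ and $4$, which we treat in Lemmas 4.15 and 4.16.

**Theorem B** (see Theorem 4.12 for details). *Let $G,H\subset \mathrm{SL}_n$ be finite subgroups without nonzero fixed vectors. Then $G$ and $H$ are conjugate if and only if the dg singularity categories of $k[x_1,\dots,x_n]^G$ and $k[x_1,\dots,x_n]^H$ are Morita equivalent.*

Thus the small cluster categories of [Li], with the corresponding enhancements, determine the group and its representation. In both theorems, the hypotheses are imposed on both rings and the enhancement is used. We do not know whether either restriction can be removed.

## 2. Notation

The field $k$ is algebraically closed of characteristic zero, and all functors are $k$-linear. *Degree* refers to the cohomological grading and *weight* to an internal grading. We put $M(a)_j=M_{j+a}$ and write $[-,-]$ for the graded commutator. For objects with weights, morphism complexes, power series and completed tensor products are formed separately in each degree and weight.

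A *graded singularity* is a finitely generated normal Gorenstein domain $R$, graded by nonnegative rational weights with $R_0=k$, which is not a polynomial ring. We write $\mathfrak m$ or $\mathfrak m_R$ for its graded maximal ideal, $\hat R$ for its completion, $d\geq2$ for its dimension and $w(R)$ for its smallest positive weight. The Gorenstein parameter is defined by $\omega_R\cong R(-a(R))$. We abbreviate $\mathrm{Tor}^R_i(k,k)$ to $\mathrm{Tor}^R_i$.

## 3. Preliminaries

### 3.1. Singularity categories and Koszul duality

Let $R$ be a graded singularity and $a=a(R)$. Let $\mathcal C_R$ be the thick subcategory of the singularity category of $\hat R$ generated by $k$, with its dg enhancement. It consists of the objects with finite-dimensional endomorphism algebra, that is, of the Cohen–Macaulay modules that are free on the punctured spectrum [Ta, O2].

Put $\mathsf A=\mathrm{RHom}_R(k,k)$ and let $\hat{\mathsf A}$ be the dg endomorphism algebra of $k$ in $\mathcal C_R$. Both carry weights. We denote their cohomology by $A$ and $\hat A$. Thus $A^1=(\mathfrak m/\mathfrak m^2)^*$, and we write $\langle v,x\rangle$ for the pairing. The morphism $\mathsf A\to\hat{\mathsf A}$ is the dg localization killing the perfect complexes with cohomology of finite length [O2]. In particular, restriction along it is fully faithful. By [Bu] and local duality, its cone is the bimodule $\mathsf A^*(a)[1-d]$. By Martsinkovsky's theorem (see [AV]), the map $A\to\hat A$ is injective. Hence
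$$(\hat A/A)^i\cong \mathrm{Tor}^R_{d-1-i}(a).\tag{3.1}$$

We take for $\mathsf A$ the cobar construction, which is the tensor algebra on $\mathfrak m^*[-1]$. Let $\tau=\sum r\otimes r^*$, where $r$ runs through a homogeneous basis of $\mathfrak m$. A dg $\mathsf A$-module $M$ gives a complex $\hat R\,\hat\otimes\, M$ with differential twisted by $\tau$. Every differential on $\hat R\,\hat\otimes\, M$ arises in this way, and the morphism complexes between such complexes compute $\mathrm{RHom}_{\mathsf A}$, cf. [Po].

If $H^*(M)$ is finite-dimensional in each degree, this complex is homotopy equivalent to a minimal one with terms $\hat R\otimes H^i(M)$, by the perturbation lemma. The module $\hat{\mathsf A}$ gives a shifted complete resolution of $k$. So the perfect $\hat{\mathsf A}$-modules correspond to the complete resolutions of the objects of $\mathcal C_R$.

### 3.2. Hochschild cohomology

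For an $\mathsf A$-bimodule $N$, the complex $\hat R\,\hat\otimes\, N$ twisted by $[\tau,-]$ computes $HH^*(\mathsf A,N)$. For $N=\mathsf A$ and $N=\mathsf A^*$, one obtains the completed Hochschild cochains and chains of $R$. For $N=\hat{\mathsf A}$, one obtains $HH^*(\hat{\mathsf A})=HH^*(\mathcal C_R)$. Hence $HH^i(\mathcal C_R)$ is the completion of a finitely generated graded $R$-module $\mathbb H^i_R$, and there is an exact sequence
$$HH_{d-i}(R)(a)\to HH^i(R)\to \mathbb H^i_R\to HH_{d-1-i}(R)(a)\to HH^{i+1}(R).\tag{3.2}$$
The cup product and the Gerstenhaber bracket are Morita invariant and are preserved by $HH^*(R)\to\mathbb H_R^*$, see [Ke1, Ke2].

The complex $R\otimes\hat{\mathsf A}\otimes R$ is acyclic, and in very negative degrees its minimal model agrees with the shifted resolution of the diagonal bimodule. So $\mathbb H^*_R$ is the Tate cohomology of the diagonal. In particular, *it is a torsion $R$-module*.

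Moreover, $HH_*(R)$ is the homology of a minimal complex with terms $R\otimes\mathrm{Tor}_i^R$. Therefore $\mathrm{Tor}_i^R$ and $HH_i(R)$ have weights at least $i\,w(R)$.

**Lemma 3.1.** *Suppose that $\hat A^0$ is local. If $x\in\mathfrak m$ vanishes in $\mathbb H^0_R$, then every $v\in A^1$ with $\langle v,x\rangle\ne0$ is invertible in $\hat A$.*

*Proof.* Write $x$ as a coboundary in $R\otimes\hat{\mathsf A}$ and reduce modulo $\mathfrak m^2$. This gives $\alpha\in\hat A^{-1}$ with $[v,\alpha]=\langle v,x\rangle$ for all $v\in A^1$. So $v\alpha$ or $\alpha v$ is a unit. Since $\hat A^0$ has no nontrivial idempotents, $v$ is invertible. ∎

### 3.3. Kernels

Let $S$ be a second graded singularity of dimension $d$, with algebras $\mathsf B\to\hat{\mathsf B}$. A Morita equivalence between $\mathcal C_R$ and $\mathcal C_S$ is an invertible $\hat{\mathsf A}$-$\hat{\mathsf B}$-bimodule $M$. Its *kernel* $(T,D_0)$ is the minimal model of $\hat R\,\hat\otimes\, M\,\hat\otimes\,\hat S$. It is a complex of finitely generated free $\hat R\,\hat\otimes\,\hat S$-modules.

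Write $T=\hat R\,\hat\otimes\, Y$. Expanding $D_0$ along $R$ gives a morphism
$$\mathsf A\longrightarrow \mathrm{End}_{\hat S}(Y)\simeq \mathrm{RHom}_{\mathsf B}(M,M),$$
which is a model of $\mathsf A\to\hat{\mathsf A}$. Thus $\mathrm{End}(T)$ computes $HH^*(\mathcal C_R)$, and a derivation $\xi$ of $R$ corresponds to the class of $\xi(D_0)$. The same holds with $R$ and $S$ exchanged.

A kernel is *graded* if it is the completion of a complex of graded free $R\otimes S$-modules, which we then also denote by $T$. In this case, the identifications above respect weights, by the universal property of localization.

We then also have $a(R)=a(S)$. Indeed, Serre duality over $R$ identifies $\hat A^0$ with $(\hat A^{d-1})^*(a(R))$. Serre duality over $S$, applied to $Y$, identifies it with $(\hat A^{d-1})^*(a(S))$. These spaces are nonzero and finite-dimensional.

## 4. The reconstruction theorems

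### 4.1. Transfer of gradings

Let $R$ and $S$ be graded singularities of dimension $d$. Consider the following conditions.

- **(C1)** All weights of $\mathrm{Tor}^R_{d-1}$ and of the torsion submodule of $HH_{d-2}(R)$ are greater than $a(R)$.
- **(C2)** The weights of $S$ are integers, and the part of $\mathbb H^0_S$ of weight less than $w(S)$ is $k$.

**Proposition 4.1.** *Suppose that (C1) and (C2) hold and that $\mathcal C_R$ and $\mathcal C_S$ are Morita equivalent. Then $R$ has a new grading, making it a graded singularity, for which there is a graded kernel. For this grading, $w(R)\geq w(S)$, and at most one of the minimal homogeneous generators of $R$ has non-integral weight.*

*Proof.* Put $\mathfrak l=HH^1(\mathcal C_R)=HH^1(\mathcal C_S)$. This Lie algebra is the product of its weight spaces for either grading; subscripts will refer to the grading of $R$. The Euler derivations give elements $E_R,E_S\in\mathfrak l$, whose adjoint actions multiply by the weights.

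By (C1), (3.1) and (3.2), the algebra $\hat A^0$ is local and $\mathfrak l_{\leq0}$ comes from derivations of $R$. Also $HH^0(\mathcal C_R)$ is local, and its maximal ideal $\mathfrak n$ is its part of positive weight.

*Step 1: for $\eta\in\mathfrak l_{>0}$, some Morita autoequivalence of $\mathcal C_R$ acts on $\mathfrak l$ by $e^{\mathrm{ad}\,\eta}$.* Give $\hat A$ its graded minimal $A_\infty$-structure. Represent $\eta$ by a coderivation of positive weight of the bar construction, possibly with a constant term, which commutes with the differential. Twist one action on the diagonal bimodule by $e^\eta$. Each structure map of the resulting bimodule $\hat A_\eta$ is a finite sum, because each $\hat A^i$ is finite-dimensional.

On either side, $\hat A_\eta$ differs from the free module by terms of positive weight. So the associated complex over $\hat R$ has a complete filtration, bounded below in each term, whose graded complex is the shifted complete resolution of $k$. Passing to graded complexes shows that it is acyclic and that the other action identifies its endomorphism cohomology with $\hat A$. In particular, it belongs to $\mathcal C_R$.

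Thus $\hat A_\eta$ is perfect on both sides and both homothety maps are quasi-isomorphisms. So it is invertible. By construction, it acts on $\mathfrak l$ by conjugation with $e^{\eta}$.

*Step 2: we may assume that $E_S\in\mathfrak l_0$.* Let $\mathfrak l'\subset\mathfrak l$ be the stabilizer of $\mathfrak n$. It contains $\mathfrak l_{\geq0}$ and, by (C2), also $E_S$. For large $N$, the subspace $\mathfrak j=\mathfrak n^N\mathfrak l$ is an ideal of $\mathfrak l'$ of finite codimension. It is contained in $\mathfrak l_{>0}$ and is homogeneous for both gradings.

In $\mathfrak l'/\mathfrak j$, the elements $E_R$ and $E_S$ are ad-semisimple, so each lies in a Cartan subalgebra. These two subalgebras are conjugate under a product of exponentials of root vectors for the first one [Bo, §§2–3]. Root vectors are homogeneous, and their exponentials are induced by autoequivalences:

- In positive weight, this is Step 1.
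- In negative weight, a root vector lifts to a locally nilpotent derivation of $R$ preserving $\mathfrak m$. Its exponential is an automorphism of $R$.
- In weight zero, we exponentiate the nilpotent part of a lift.

So we may assume $[E_S,E_R]\in\mathfrak j$. Let $E'$ be the component of $E_R$ of weight zero for the grading of $S$. Then $[E_S,E']=0$ and $E'-E_R\in\mathfrak j\subset\mathfrak l_{>0}$. Since $\mathrm{ad}\,E_R$ is invertible in each positive weight, we can solve $e^{\mathrm{ad}\,\eta}E'=E_R$ weight by weight. After applying Step 1, we have $[E_S,E_R]=0$, as claimed.

*Step 3: the new grading.* Now $E_S$ is the class of a derivation $\xi$ of $R$ of weight zero. Choose minimal generators of $R$ that are homogeneous and are eigenvectors of the semisimple part $\xi_s$. If such a generator is nonzero in $\mathbb H_R^0$, its image is a non-unit on which $\xi$ acts as $\mathrm{ad}\,E_S$. By (C2), its eigenvalue is an integer at least $w(S)$.

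At most one generator vanishes in $\mathbb H_R^0$. Otherwise, by Lemma 3.1, all nonzero elements of a plane in $A^1$ would be invertible. This is impossible, since $\hat A^0$ is local with residue field $k$.

Suppose that the generator $x$ vanishes. The dual basis vector $v\in A^1$ is invertible, so the Betti numbers of $k$ are bounded and $R$ is a hypersurface [Av, §8.1]. Since $v^2\neq0$, its equation contains $x^2$. Being irreducible, the equation also contains a monomial of degree at least two in the other generators. So the eigenvalue of $x$ lies in $\frac12\mathbb Z$ and is at least $w(S)$. We give $R$ the grading defined by $\xi_s$.

*Step 4: the kernel.* The cocycle $(\xi+E_S)(D_0)$ is a coboundary. Hence $T$ has a connection along $\xi+E_S$ that commutes with $D_0$. Its semisimple part, formed modulo each power of the maximal ideal, is a connection along $\xi_s+E_S$ that commutes with $D_0$. In bases of eigenvectors, $D_0$ is homogeneous. Shifting the eigenvalues in each coset of $\mathbb Q$ makes them rational. So $T$ is graded. ∎

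### 4.2. Linearizations

In this section, $T$ is a graded kernel. We put
$$a=a(R)=a(S),\qquad w_0=w(S),\qquad \delta=(d-2)w_0-a,$$
and assume that $w(R)\geq w_0$ and $\delta>-w_0$. By (3.1), the part of $\hat A^0$ of weight at most $0$ is $k$. Everything stated for $R$ also holds for $S$.

**Definition 4.2.** A *linearization of order $m$* consists of the following data.

- Homogeneous elements $x_1,\dots,x_m\in\mathfrak m_R$ and $y_1,\dots,y_m\in\mathfrak m_S$, linearly independent modulo $\mathfrak m_R^2$ and $\mathfrak m_S^2$ respectively, where $x_i$ and $y_i$ have the same weight $w_i$.
- An element $D=D_0+\sum u_i\sigma_i+\cdots$ of $\mathrm{End}(T)[[u_1,\dots,u_m]]$, of degree $1$ and weight $0$, such that
$$D^2=\sum u_i(x_i-y_i).$$
Here $u_i$ has degree $2$ and weight $-w_i$.

Let $\mathcal E_m$ be this algebra with the differential $[D,-]$. Thus $H^*(\mathcal E_0)=\mathbb H^*_R=\mathbb H^*_S$. Let $P$ be the polynomial ring in $m$ variables, mapping to $R$ by the $x_i$ and to $S$ by the $y_i$. Since $[D,\partial D/\partial u_i]=x_i-y_i$, the two induced maps $P\to H^0(\mathcal E_m)$ agree.

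Write $D=D_Y+\sum r\otimes D_r$, and let $\Omega_m$ be $\mathrm{End}_S(Y)[[u]]$ with the differential $[D_Y,-]$. Let $\mathsf A_m$ be $\mathsf A[u]$, where the differential of a generator $v\in\mathfrak m^*$ acquires the extra term $\sum u_i\langle v,x_i\rangle$. The equation for $D$ says that $r^*\mapsto D_r$ is a morphism of dg algebras $\mathsf A_m\to\Omega_m$. It induces a morphism of twisted tensor products
$$\mathcal F_m:=R\,\hat\otimes\,\mathsf A_m\longrightarrow R\,\hat\otimes\,\Omega_m=\mathcal E_m.$$
We put $A_m=H^*(\mathsf A_m)$ and $H_m=H^*(\Omega_m)$.

The complex $\mathcal F_m$ consists of polynomials in $u$ whose coefficients are Hochschild cochains of $R$, with $\sum u_i[x_i,-]$ added to the differential. The $u$-adic spectral sequence
$$HH^*(R)[u]\Longrightarrow H^*(\mathcal F_m)\tag{4.1}$$
shows that each $H^i(\mathcal F_m)$ is finitely generated over $R$, that $H^0(\mathcal F_m)=R$, and that $H^1(\mathcal F_m)=\mathrm{Der}_P(R)$. Over the smooth locus, its first page is the Koszul complex of the map $\xi\mapsto\sum u_i\xi(x_i)$ on derivations.

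**Lemma 4.3.**

a) *The $\partial_i=[\sigma_i,-]$ are anticommuting derivations of square zero of $\hat A$. They preserve $A$, and $\partial_iv=\langle v,x_i\rangle$ for $v\in A^1$. Setting $u=0$ identifies $A_m$, $H_m$ and $H_m/A_m$ with the common kernels of the $\partial_i$ in $A$, $\hat A$ and $\hat A/A$. Each of these is the image of $\partial_1\cdots\partial_m$.*

b) *The space $(H_m/A_m)^i$ has the same graded dimension as $(A_m^{d-m-1-i})^*(a-\sum w_j)$.*

c) *The cone $\mathcal G_m$ of $\mathcal F_m\to\mathcal E_m$ is homotopy equivalent to a minimal complex with terms $R\otimes(H_m/A_m)^i$. In particular, $H^i(\mathcal F_m)\cong H^i(\mathcal E_m)$ for $i>d-m$.*

*Proof.* The properties of the $\partial_i$ follow from the terms of order one and two in the equation for $D$. Choose homogeneous $v_j\in A^1$ with $\partial_iv_j=\delta_{ij}$. If $N$ is one of $A$, $\hat A$ and $\hat A/A$, then
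$$N=\ker\partial_1\oplus v_1\ker\partial_1.$$
By induction, $N$ is the tensor product of the common kernel with the exterior algebra on the $v_j$, compatibly with the $\partial_i$. So $(N[u],\sum u_i\partial_i)$ has cohomology only in order $u^0$, and the $u$-adic spectral sequences give a).

Let $t$ and $q$ record degree and weight. The passage to the common kernel divides Poincaré series by $\prod(1+tq^{-w_j})$. Together with (3.1), this gives b). Part c) follows from the perturbation lemma. ∎

Let $K$ be the fraction field of $R$.

**Lemma 4.4.** *If $x_1,\dots,x_m$ are algebraically independent, then $H^*(\mathcal E_m)\otimes_RK=0$. If $x_1,\dots,x_{m-1}$ are independent and $x_m$ is algebraic over them, then, as algebras,*
$$H^*(\mathcal F_m)\otimes_RK\cong K[u_m]\otimes_K\textstyle\bigwedge \mathrm{Der}_P(K).$$

*Proof.* In the first case, (4.1) and Lemma 4.3 c) show that $H^i(\mathcal E_m)\otimes K=0$ for $i>d-m$. The cone of $u_m$ on $\mathcal E_m$ is $\mathcal E_{m-1}$. Its cohomology is torsion by induction, starting from Section 3.2. So $u_m$ acts bijectively on $H^*(\mathcal E_m)\otimes K$, which must then vanish.

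In the second case, the stated algebra is the second page of (4.1) over $K$. Its generators are cocycles in $\mathcal F_m\otimes K$. Two $P$-linear derivations anticommute in cohomology, because the usual homotopy, their composition, kills the $x_i$. ∎

**Proposition 4.5.** *If there is a linearization for which $P\to R$ or $P\to S$ is not injective, then $R\cong S$.*

*Proof.* Setting variables to zero, we may assume that $m$ is minimal. Say that $P\to R$ is not injective. Choose $j>0$ with $2j>d-m$ and put $N=H^{2j}(\mathcal E_m)$. This $R\otimes S$-module is finitely generated over both $R$ and $S$, by Lemma 4.3 c). By Lemma 4.4, it has dimension $d$, and therefore $P\to S$ is not injective either.

Let $s\in S$. By Lemma 4.4, we have $su_m^j=cu_m^j+\nu$ in $N\otimes_RK$, where $c\in K$ and $\nu$ is nilpotent. So $(s-c)^lu_m^{jl}=0$ for some $l$. Multiplication by $u_m$ is injective on $H^{\geq2j}(\mathcal E_m)\otimes K$. Hence $s-c$ acts nilpotently on $N\otimes_RK$.

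Thus the support of $N$ in $\mathrm{Spec}(R\otimes S)$ has a single point over the generic point of $\mathrm{Spec}\,R$, and this point is $K$-rational. So the support has exactly one component $\Gamma$ of dimension $d$, and $\Gamma\to\mathrm{Spec}\,R$ is finite and birational. Since $R$ is normal, this map is an isomorphism. By symmetry, so is $\Gamma\to\mathrm{Spec}\,S$. ∎

Call a linearization *free* if $P$ injects into both rings. In this case, let $w$ be the smallest weight in which $P\neq R$ or $P\neq S$, and put
$$\delta_m=\delta+\sum_{i=1}^m(w_i-w_0)\ \geq\ \delta.$$
We say that $R$ is *saturated* if $R_w\to H^0(\mathcal E_m)_w$ is surjective.

**Lemma 4.6.** *Consider a free linearization. For $i\geq1$, the map $\mathrm{Tor}^P_i\to\mathrm{Tor}_i^R$ is bijective in weights less than $w+(i-1)w_0$. For $i\leq d-m-2$, the weights of $(H_m/A_m)^i$ are at least $w-iw_0+\delta_m$, with strict inequality if $R_w=P_w$. In particular:*

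a) *If $m\leq d-1$, then $R_w\to H^0(\mathcal E_m)$ is injective.*

b) *If $m\leq d-2$, then $R$ is saturated when $\delta_m>0$, and also when $\delta_m=0$ and $R_w=P_w$.*

*Proof.* In weights less than $w+(i-1)w_0$, the bar complexes of $P$ and $R$ agree in lengths $i$ and $i+1$. In length $i-1$, the first injects into the second. This gives the first claim.

Since $\mathrm{Tor}^P$ is an exterior algebra on $m$ generators, the weights of $(A_m^i)^*$ are at least $w+(i-1)w_0$. If $R_w=P_w$, the same argument gives strict inequality. Now apply Lemma 4.3 b) and c). ∎

**Lemma 4.7.** *Consider a free linearization. Let $x\in\mathfrak m_R$ and $y\in\mathfrak m_S$ be homogeneous of weight $w'$, with the same image in $H^0(\mathcal E_0)$, and such that*
$$x\notin\mathfrak m_R^2+(x_1,\dots,x_m),\qquad y\notin\mathfrak m_S^2+(y_1,\dots,y_m).$$
*Suppose that either $m\leq d-1$ and $w'=w$, or $m=d$ and no element of $A^1_m$ is invertible in $\hat A$. Then the linearization extends to order $m+1$, with $y_{m+1}=y$.*

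*Proof.* Choose $v\in A_m^1$ of weight $-w'$ with $\langle v,x\rangle=1$. It is not invertible. For $m\leq d-1$, an inverse would be an element of $H_m^{-1}$ of weight $w$, contrary to Lemma 4.6. The part of $\hat A^0$ of weight zero is $k$, so
$$v\alpha=\alpha v=0\quad\text{for all }\alpha\in\hat A^{-1}\text{ of weight }w'.\tag{4.2}$$

*We first work modulo $\mathfrak m_R$.* A null-homotopy of $x-y$ on $T$ reduces to a null-homotopy $\sigma^0$ of $-y$ on $Y$, with $[\sigma^0,v]=1$ in $\hat A$. Since $H_m$ injects into $\hat A$, we can write $-y=[D_Y,\sigma]$ with $\sigma\in\Omega_m$. By (4.2), the derivation $\partial=[\sigma,-]$ of $H_m$ satisfies $\partial v=1$ for every homogeneous choice of $\sigma$.

Let $o\in H_m^{-2}$ be the class of $\sigma^2$, and put $\eta=vo$. Then $\partial o=0$ and $\partial\eta=o$. By (4.2), we have $\eta^2=(\eta v)o=0$. After subtracting a representative of $\eta$ from $\sigma$, we may therefore assume that $\sigma^2$ is a coboundary. Then $\partial^2=0$, and every $z\in\ker\partial$ equals $\partial(vz)$.

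With $u=u_{m+1}$, we now solve
$$(D_Y+u\sigma+u^2\sigma^{(2)}+\cdots)^2=D_Y^2-uy$$
order by order. For $j\geq3$, the obstruction in order $u^j$ lies in $\ker\partial$, because an element commutes with its square. We remove it by adding a cocycle to $\sigma^{(j-1)}$. The solution defines a complex $\Omega_{m+1}$, whose cohomology is $\ker\partial\subset H_m$.

We claim that $\ker\partial$ contains no nonzero element $z$ of degree $0$ and weight in $(0,w'-w_0]$.

- If $m\leq d-2$, this follows from Lemma 4.6, since $\delta_m>-w_0$.
- If $m=d-1$, then $vz\in H^1_m=A_m^1$ has weight greater than $-w$. So $vz=0$ and $z=\partial(vz)=0$.
- If $m=d$, then $H_m^0=k$.

*We now lift the solution to $T$*, by induction on the weights $j\geq w_0$ of $R$. Suppose that $D'$ reduces to $D$ modulo $u$ and to our solution modulo $\mathfrak m_R$. Suppose also that, for some $x'\in R_{w'}$,
$$D'^2\equiv D^2+u(x'-y)\pmod{R_{\geq j}}.$$
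We start with $x'=0$. The next error is $u$ times a cocycle in $R_j\otimes\Omega_{m+1}$, whose second factor has degree $0$ and weight $w'-j$. By the claim, its class vanishes if $j\ne w'$ and lies in $R_{w'}\otimes k$ if $j=w'$. In the latter case, we absorb it into $x'$. We can then correct $D'$ by a multiple of $u$.

In the limit, the equation holds exactly. Its coefficient of $u$ shows that $\langle v,x'\rangle=\partial v=1$. So we can take $x_{m+1}=x'$. ∎

**Lemma 4.8.** *A free linearization of order $m\leq d-1$ extends by a pair of weight $w$ if $R$ and $S$ are both saturated. If $m\leq d-2$ and $\delta_m\geq0$, it suffices that $S$ is saturated.*

*Proof.* If $R_w=P_w$, then $R$ is saturated, by hypothesis or by Lemma 4.6 b). Lemma 4.6 a) then gives $S_w=P_w$, contrary to the definition of $w$. So there is some $x\in R_w\setminus P_w$. It has the same image in $H^0(\mathcal E_m)$ as some $y\in S_w$, and $y\notin P_w$ by Lemma 4.6 a). Apply Lemma 4.7. ∎

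### 4.3. The reconstruction theorem in the graded case

**Theorem 4.9.** *Let $R$ and $S$ be graded singularities of dimension $d$. Suppose that $a(S)<(d-2)w(S)$, and that $R$ satisfies the same inequality or, more generally, condition (C1). If $\mathcal C_R$ and $\mathcal C_S$ are Morita equivalent, then $R\cong S$. This applies in particular if the dg singularity categories of $\hat R$ and $\hat S$ are Morita equivalent.*

**Proposition 4.10.** *In the setting of Section 4.2, suppose that there is a linearization with $\delta_m>0$ or $m\geq d-1$. Then $R\cong S$.*

*Proof.* By Proposition 4.5, we may assume that the linearization is free, so that $m\leq d$. We show that either it extends or $R\cong S$. This suffices, since $\delta_m$ does not decrease under extension.

If $m\leq d-2$, it extends by Lemmas 4.6 and 4.8.

Let $m=d-1$. By Lemma 4.3, the module $H^0(\mathcal G_m)$ is cyclic. It maps to $H^1(\mathcal F_m)=\mathrm{Der}_P(R)$, which is nonzero and torsion-free. This map is nonzero, because $H^1(\mathcal E_m)$ is torsion by Lemma 4.4. Hence it is injective, and $R\to H^0(\mathcal E_m)$ is surjective. The same holds for $S$, and Lemma 4.8 applies.

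Let $m=d$. By Lemma 4.3, both $R$ and $S$ surject onto $H^0(\mathcal E_d)$. Suppose first that no element of $A^1_d$ is invertible. By Lemma 3.1, the kernel of the first surjection lies in
$$I=\mathfrak m_R^2+(x_1,\dots,x_d).$$
Choose a homogeneous $x\in\mathfrak m_R\setminus I$ and a homogeneous $y\in S$ with the same image. Then $y\notin\mathfrak m_S^2+(y_1,\dots,y_d)$, since otherwise $x\in I$. So Lemma 4.7 applies.

Suppose instead that some $v\in A_d^1$ is invertible. Since $H_d^0=k$, we have $A^1_d=kv$, and $v^2\neq0$. So $R$ has $d+1$ generators, and its equation contains the square of the last one. Thus
$$R=P[z]/(z^2-\Delta_R),$$
where $\Delta_R$ is squarefree by normality. By symmetry, we may assume that $S$ has the same form, with $\Delta_S$ in place of $\Delta_R$.

At a prime of $R$ of height one, (4.1) identifies $H^2(\mathcal E_d)=H^2(\mathcal F_d)$ with the localization of $R/(z)$. So the primes of $P$ of height one in the support of $H^2(\mathcal E_d)$ are the factors of $\Delta_R$. They are also the factors of $\Delta_S$. Hence $\Delta_R$ and $\Delta_S$ are proportional, and $R\cong S$. ∎

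*Proof of Theorem 4.9.* Rescale the grading of $S$ to make it integral. By the weight bounds of Section 3.2 and by (3.2), the inequality for $R$ implies (C1) and the inequality for $S$ implies (C2). Proposition 4.1 puts us in the setting of Section 4.2, with $\delta>0$. Apply Proposition 4.10 to the linearization of order $0$. The last statement holds because $\mathcal C_R$ is characterized by the finite-dimensionality of endomorphism algebras. ∎

**Examples 4.11.** The inequality of Theorem 4.9 holds in the following cases.

a) The ring is generated in weight $1$ and has Castelnuovo–Mumford regularity at least $3$. Indeed, the regularity is $d-a$.

b) The ring is $k[V]^G$, where $G\subset\mathrm{SL}(V)$ is finite and $V^G$ has codimension at least $5$. Give weight $2$ to the invariant linear forms and weight $1$ to the other variables.

c) The ring is $k[V]^G$, where $G$ is connected semisimple, $V^G=0$ and $\dim V>2\dim G+4$. It is a Gorenstein normal domain with $w\geq2$ and $d\geq\dim V-\dim G$. By Knop's theorem [Kp], we have $a\leq\dim V$.

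### 4.4. The reconstruction theorem in the $\mathrm{SL}_n$ case

**Theorem 4.12.** *Let $V$ have dimension $n\geq2$. Let $G,H\subset\mathrm{SL}(V)$ be finite subgroups with $V^G=V^H=0$, and put $R=k[V]^G$ and $S=k[V]^H$. The following are equivalent.*

i) *$G$ and $H$ are conjugate in $\mathrm{GL}(V)$.*

ii) *The dg singularity categories of $R$ and $S$ are Morita equivalent.*

iii) *The dg singularity categories of $\hat R$ and $\hat S$ are Morita equivalent.*

With their standard gradings, $R$ and $S$ are graded singularities with $a=n$ and $w\geq2$, see [Wa].

We need some Hochschild homology in low weights. Let $C$ be a graded singularity with generators of weight at least $w_0$. Then
$$HH_2(C)_j=\big(\textstyle\bigwedge^2\mathfrak m/\mathfrak m^2\big)_j\quad\text{for } j<3w_0.\tag{4.3}$$
If there is at most one quadratic relation among the elements of $C_{w_0}$, then also
$$HH_3(C)_{3w_0}=\textstyle\bigwedge^3C_{w_0}.\tag{4.4}$$
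To see this, compute $HH_*(C)$ from a minimal commutative dg model of $C$. The only other chains in these weights are $de$ and $de\,dx$, where $e$ is the variable attached to a relation $q$. Their boundaries $dq$ and $dq\wedge dx$ are nonzero.

A class in (4.3) or (4.4) is torsion exactly when its differential form vanishes. In particular, a nonzero decomposable element of $\bigwedge^2C_j$ is not torsion. By the dimension of the Klein quadric, we obtain:

(4.5) *The torsion in $\bigwedge^2C_j$ vanishes if $\dim C_j\leq3$, and has dimension at most $1$ if $\dim C_j=4$.*

**Lemma 4.13.** *If $n\geq3$, then $R$ satisfies (C1).*

*Proof.* The weights of $\mathrm{Tor}^R_{n-1}$ are at least $2(n-1)>n$. Those of $HH_{n-2}(R)$ are at least $2(n-2)$, which settles the case $n\geq5$.

For $n=4$, the space $HH_2(R)_4=\bigwedge^2R_2$ injects into the $2$-forms on $V$, because $\bigwedge^2\mathrm{Sym}^2V^*$ is an irreducible $\mathrm{GL}(V)$-module. For $n=3$, the part of $HH_1(R)$ of weight at most $3$ is $dR_2\oplus dR_3$, which contains no torsion. ∎

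**Lemma 4.14.** *In the setting of Section 4.2, consider a free linearization of order $m=d-2$. If every homogeneous element of $R$ that is algebraic over $P$ lies in $P$, then $R$ is saturated.*

*Proof.* Let $z\in H^0(\mathcal E_m)_w$, and let $\bar z$ be its image in
$$(H_m/A_m)^0\subset\mathrm{Tor}^R_{d-1}(a).$$
By Lemma 4.6, the weights of $(H_m/A_m)^0$ exceed $w-w_0$. So $\bar z$ determines the image of $z$ in $H^0(\mathcal G_m)$, and it suffices to show that $\bar z=0$.

On $\hat A/A\cong\mathrm{Tor}^R$, the operator $\partial_i$ is multiplication by $x_i\in\mathrm{Tor}^R_1$, up to sign. Indeed, both operators are module derivations over the derivation $\partial_i$ of $A$, and the $A$-module $A^*$ has no endomorphisms of degree $-1$. By Lemma 4.3 a), we therefore have $\bar z=x_1\cdots x_m\,r$ in $\mathrm{Tor}^R$, for some homogeneous $r\in\mathfrak m$.

Since $\mathrm{Tor}^P_{d-1}=0$, Lemma 4.6 shows that $\mathrm{Tor}^R_{d-1}$ has weights at least $w+(d-2)w_0>w+a-w_0$. So $HH_{d-1}(R)_{w+a}$ injects into $\mathrm{Tor}^R_{d-1}$. Hence the image of $z$ under (3.2) is $\pm\,dx_1\wedge\dots\wedge dx_m\wedge dr$.

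This class is torsion, so $r$ is algebraic over $P$. Thus $r\in P$ and $\bar z=0$. ∎

In the next two proofs, we apply Proposition 4.1 and then give $R$ its new grading. We put $Z=H^0(\mathcal E_0)_{w_0}$. By Lemma 4.6, this space contains $R_{w_0}$ and $S_{w_0}$; let $t_R$ and $t_S$ be their codimensions. By (3.2), $t_R$ is at most the dimension of the torsion in $HH_{n-1}(R)_{w_0+n}$, and likewise for $t_S$.

**Lemma 4.15.** *If $n=3$ and $\mathcal C_R$ and $\mathcal C_S$ are Morita equivalent, then $R\cong S$.*

*Proof.* If both groups consist of scalars, they are equal. So we may assume that $H$ contains a non-scalar element. If $w_0\geq4$, Theorem 4.9 applies. In the two remaining cases, we show that $R_{w_0}\cap S_{w_0}\neq0$.

Let $w_0=3$, so that $\delta=0$ and (C2) holds. A non-scalar diagonal element of $\mathrm{SL}_3$ fixes at most four cubic monomials, so $\dim S_3\leq4$. By (4.5), we have $t_S\leq1$, and $R_3\neq0$.

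- If $t_S=0$, then $R_3\subset S_3$.
- If $t_S=1$, then $\dim Z=5$. So $\dim R_3\geq4$ by (4.5), and $R_3$ meets $S_3$.

Let $w_0=2$, so that $\delta=-1$. Suppose that $\dim S_2\geq2$. Then $V$ is reducible, and $V^H=0$ forces $H$ to be a dihedral subgroup of $\mathrm{SO}_3$, possibly of order $4$. In that case, $\dim S_2\leq3$ and $\dim S_3\leq1$.

So in all cases $HH_2(S)_4$ contains no torsion, by (4.5), which gives (C2). Moreover, every element of $HH_2(S)_5=S_2\otimes S_3$ has the form $dq\wedge dc$. If it is torsion with $q,c\neq0$, then $q^3$ and $c^2$ are proportional. This would make $c/q$ a linear invariant. Hence $t_S=0$.

If $R_2$ were zero, we would have $HH_2(R)_5=\bigwedge^2R_{5/2}$, which vanishes by Proposition 4.1. This would give $Z=0$, which is absurd. So $0\neq R_2\subset S_2$.

In both cases, Lemma 4.7 gives a linearization of order $1$. In a normal graded domain, a homogeneous element algebraic over a minimal generator $x$ lies in $k[x]$. So $R$ and $S$ are saturated by Lemma 4.14. Lemma 4.8 gives a linearization of order $2$, and Proposition 4.10 applies. ∎

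**Lemma 4.16.** *If $n=4$ and $\mathcal C_R$ and $\mathcal C_S$ are Morita equivalent, then $R\cong S$.*

*Proof.* Call the groups
$$\{\pm1\}\quad\text{and}\quad\langle\mathrm{diag}(-1,-1,1,1),\ \mathrm{diag}(1,1,-1,-1)\rangle$$
and their conjugates *exceptional*. Only the second gives a complete intersection, so the growth of $\dim\hat A^i$ distinguishes their categories [Av, §8.1]. We may therefore assume that $H$ is not exceptional. By Theorem 4.9, we may also assume that $w_0=2$.

Suppose that $H$ preserves no nondegenerate quadric. Then $V^*$ has an irreducible summand $U$ that either occurs more often than its dual, or is symplectic and occurs once. Give weight $1-\varepsilon$ to the $U$-isotypic variables. In the first case, also give weight $1+\varepsilon$ to the $U^*$-isotypic variables. For small rational $\varepsilon>0$, we still have $w(S)=2$, but $a(S)<4$. So Theorem 4.9 applies.

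Now let $H\subset\mathrm{SO}_4$, and keep the standard grading on $S$. Then $\delta=0$ and (C2) holds. The $H$-module $V$ has one of the following forms.

1. It is multiplicity-free. Then $S_2$ has a basis of quadrics in disjoint sets of variables.
2. It is $U\oplus U$, with $U$ irreducible. Then $S_2$ is spanned by one or three algebraically independent quadrics.
3. It is $\chi^{\oplus2}\oplus(\chi^{-1})^{\oplus2}$ with $\chi^2\neq1$, or $\chi^{\oplus2}\oplus\psi\oplus\psi^{-1}$ with $\chi^2=1\neq\psi^2$. Then $\dim S_2=4$, with a single relation, of rank $4$ or $3$.

In the first two cases, (4.4) gives $t_S=0$. In the third, the torsion in $\bigwedge^3S_2$ is isomorphic to the radical of the relation, so $t_S\leq1$.

If $\dim R_2\leq3$, there is at most one quadratic relation among its elements, since $R$ is a domain. So (4.4) gives $t_R=0$ if $\dim R_2\leq2$, and $t_R\leq1$ if $\dim R_2=3$. Therefore:

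- If $t_S=1$, then $\dim Z=5$. Hence $\dim R_2\geq4$ and $\dim(R_2\cap S_2)\geq3$.
- If $t_S=0$, then $R_2\subset S_2$. Either $\dim R_2\geq3$, or $R_2=S_2$.

Suppose that $\dim(R_2\cap S_2)\geq3$. Repeated use of Lemma 4.7 gives a linearization that is not free or has order $3$. We conclude by Proposition 4.5 or 4.10.

Otherwise, $R_2=S_2$ has dimension $m\in\{1,2\}$. Lemma 4.7 gives a free linearization of order $m$ with $w>2$ and $\delta_m=0$. We show that $S$ is saturated.

Let $m=1$. A relation of $S$ of weight less than $2w$ is divisible by $y_1$, and so is not minimal. Hence $\mathrm{Tor}_2^S$ equals $y_1\cdot\mathrm{Tor}_1^S$ in those weights. By Lemma 4.3, the cone on the side of $S$ has weights at least $2w-2>w$ in degree $0$. So $S$ is saturated.

Let $m=2$. We are in case 1, so $V=V_1\oplus V_2$, and $S_2$ is spanned by nondegenerate quadrics $q_i$ on the $V_i$. A polynomial algebraic over $P=k[q_1,q_2]$ is fixed by the connected group $\mathrm{SO}(V_1)\times\mathrm{SO}(V_2)$. So it lies in $P$, or in $P[\sqrt{q_i}]$ if $V_i$ is a line. Since $V^H=0$, the $H$-invariants among these polynomials lie in $P$. So $S$ is saturated, by Lemma 4.14.

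By Lemma 4.8, the linearization extends by a pair of weight $w>2$. Then $\delta_{m+1}>0$, and Proposition 4.10 applies. ∎

*Proof of Theorem 4.12.* Clearly i) implies ii) and iii).

For $n=2$, the singularities are isolated, so ii) and iii) are equivalent [O2]. The Auslander–Reiten quiver of the singularity category is the double of a Dynkin diagram, and this diagram determines the group [LW, Chapters 6 and 13].

Let $n\geq3$. We claim that ii) and iii) each give a Morita equivalence between $\mathcal C_R$ and $\mathcal C_S$. For iii), this follows from Section 3.1.

Assume ii). In the idempotent completion of the singularity category of $S$, the objects with finite-dimensional endomorphism algebra form the direct sum of the categories $\mathcal C_p$ generated by the residue fields at closed points $p$, see [O2]. The generator $k$ of $\mathcal C_R$ is indecomposable. So $\mathcal C_R$ is equivalent to a direct factor of some $\mathcal C_p$.

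Suppose that $p$ is not the origin. Then the completed local ring at $p$ has the form $\hat S'[[t]]$. So $HH^0(\mathcal C_R)$ contains a non-unit $t$, and $HH^1(\mathcal C_R)$ contains a class $\partial_t$, with $[\partial_t,t]=1$. But non-units have positive weights, and $\mathbb H^1_R$ has no negative weights. The latter follows from (C1), since derivations of $R$ lift to invariant vector fields on $V$ and $V^G=0$. This is a contradiction. Hence $p$ is the origin. As $\mathcal C_S$ also has an indecomposable generator, the claim follows.

We now obtain $R\cong S$ from Theorem 4.9 if $n\geq5$, and from Lemmas 4.15 and 4.16 if $n=3$ or $4$. The isomorphisms constructed are graded for positive gradings, so $\hat R\cong\hat S$.

Finally, $G$ contains no pseudo-reflections. So $k[[V]]$ is the maximal finite normal extension of $\hat R$ that is étale in codimension one. Its Galois group, acting on its cotangent space, recovers $G\subset\mathrm{GL}(V)$ up to conjugacy [Pr]. This proves i). ∎
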